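\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Non-factorization in cofinite ideals of group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a,b$ be free generators of the free group $\mathbb F_2$. We prove that $a+a^{-1}-b-b^{-1}$ is irreducible in the convolution algebra $\ell^1(\mathbb F_2)$: in any factorization, one of the two factors is invertible. We also obtain a substitute for this statement in every group containing $\mathbb F_2$.

By a theorem of Willis, each element of a closed ideal $I$ of finite codimension in $\ell^1(G)$ is a sum of two products of elements of $I$. For amenable $G$ one product is enough. We show that if $G$ has a nonabelian free subgroup, then two products are needed in every proper ideal of this kind. In particular, a linear group is amenable if and only if every summable function on it with sum zero is the convolution of two such functions.
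\end{abstract}

\maketitle

\section{Introduction}

The {\em group algebra} $\ell^1(G)$ of a discrete group $G$ consists of the sums $f=\sum_{x\in G}f(x)x$ with $\sum|f(x)|<\infty$. It is a Banach $*$-algebra under convolution, and each unitary representation of $G$ extends to it by linearity and continuity. Suppose that $a,b\in G$ are free generators of a free subgroup $F$. For complex numbers $\alpha,\beta$ of modulus one, put
\begin{equation}\label{eq:A}
A=\alpha a+\bar\alpha a^{-1}+\beta b+\bar\beta b^{-1}.
\end{equation}
By Kesten's theorem \cite{Kesten}, the spectrum of $A$ as an operator on $\ell^2(G)$ is $[-2\sqrt3,2\sqrt3]$. We call $\alpha,\beta$ {\em independent} if the only integer solution of $\alpha^m\beta^n=1$ is $m=n=0$.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a nonempty finite subset of $(-2\sqrt3,2\sqrt3)$, let $f=\prod_{\lambda\in\Sigma}(A-\lambda)$, and suppose that $f=gh$ with $g,h\in\ell^1(G)$.
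\begin{itemize}
\item[(i)] If $\alpha,\beta$ are independent and $\Sigma\subset(0,2\sqrt3)$, then there is no nonzero finite-dimensional unitary representation $\pi$ of $G$ with $\pi(g)=\pi(h)=0$.
\item[(ii)] If $G=F$ and $\Sigma$ is a single point, then $g$ or $h$ is invertible in $\ell^1(F)$.
\end{itemize}
\end{thm}

\subsection{Cofinite ideals}
By a {\em cofinite ideal} we mean a proper closed two-sided ideal of finite codimension. The basic example is the augmentation ideal
\begin{equation}
\ell^1_0(G)=\Big\{f\in\ell^1(G):\sum_{x\in G}f(x)=0\Big\}.
\end{equation}
Products in these ideals have been studied because of their role in automatic continuity problems and their connection with random walks; see \cite{Willis89}.

\begin{defn}
An ideal $I$ {\em factors} if each $f\in I$ has the form $f=gh$ with $g,h\in I$. It {\em factors weakly} if each $f\in I$ is a finite sum of such products.
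\end{defn}

A Banach algebra with a bounded left or right approximate identity factors, by Cohen's theorem \cite{Cohen}. When $G$ is amenable this applies to all cofinite ideals \cite{LRW}. Reiter \cite{Reiter} showed that $\ell^1_0(G)$ has such an approximate identity only if $G$ is amenable. Willis \cite{Willis82} proved that ideals of codimension one nevertheless factor weakly for every group. He later showed \cite{Willis01} that if $G$ is a $\sigma$-compact locally compact group, then any cofinite ideal of $L^1(G)$ is the sum of a closed left ideal with a bounded right approximate identity and a closed right ideal with a bounded left approximate identity. Thus two products always suffice.

These results leave open whether one product always suffices. To our knowledge this was undecided even for $\ell^1_0(\mathbb F_2)$. In that case Theorem~\ref{thm:main}(ii), with $\alpha=1$, $\beta=-1$ and $\Sigma=\{0\}$, gives the counterexample $a+a^{-1}-b-b^{-1}$. Such an example does not automatically persist in a larger group, because the factors need not be supported on the free subgroup. Part (i) deals with this difficulty.

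\begin{thm}\label{thm:ideals}
If a discrete group $G$ has a nonabelian free subgroup, then no cofinite ideal $I$ of $\ell^1(G)$ factors. The least $n$ such that every element of $I$ is a sum of $n$ products of two elements of $I$ is exactly $2$.

In particular, a linear group $G$ is amenable if and only if some cofinite ideal of $\ell^1(G)$ factors, and then all of them do.
\end{thm}

Our method does not decide the question for nonamenable groups without nonabelian free subgroups. We first deduce Theorem~\ref{thm:ideals}; Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
Left multiplication is an isometric action of $G$ on the finite-dimensional unital algebra $\ell^1(G)/I$, so it preserves an inner product. This gives a unitary representation $\pi$ whose kernel in $\ell^1(G)$ is $I$. Take a free pair $a,b\in G$. Since the unitary group is compact, we may replace $a,b$ by positive powers and assume that $\|\pi(a)-1\|<1/4$ and $\|\pi(b)-1\|<1/4$. The numbers
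\[
\alpha=\frac{2+i}{2-i},\qquad \beta=\frac{3+2i}{3-2i}
\]
are independent, by unique factorization in $\mathbb Z[i]$, and $\alpha+\bar\alpha+\beta+\bar\beta=128/65$. The spectrum $\Sigma$ of the self-adjoint matrix $\pi(A)$ therefore lies within distance $1$ of $128/65$, and hence in $(0,2\sqrt3)$. The element $f=\prod_{\lambda\in\Sigma}(A-\lambda)$ belongs to $I$. By Theorem~\ref{thm:main}(i) it is not a product of two elements of $I$.

Any element of $I$ is supported on a countable subgroup $G_0$, and Willis's theorem applied to $I\cap\ell^1(G_0)$ writes it as a sum of two products. The last assertion follows from the amenable case recalled above and the Tits alternative \cite{Tits}, which implies that every nonamenable linear group contains $\mathbb F_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

When $G=F$ and $f=A-\lambda$, the argument is as follows. There is a state $\omega_\lambda$ associated with the point $\lambda$ of the spectrum of $A$. Finiteness of the group von Neumann algebra forces $\omega_\lambda(h^*h)\omega_\lambda(gg^*)=0$, and a division lemma on the tree then shows that $h$ or $g$ is a multiple of $f$. In a larger group we replace $\omega_\lambda$ by a map with values in the group algebra of the virtual centralizer of $F$. The independent phases $\alpha,\beta$ ensure that nothing else in $G$ contributes.

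\subsection{Spherical functions and random words}
Let $S=\{a,a^{-1},b,b^{-1}\}$. We write $|k|$ for the length of a reduced word $k\in F$, and $S_n$, $B_n$ for the sphere and ball of radius $n$. Thus $|S_n|=4\cdot3^{n-1}$ for $n\ge1$. In the Cayley tree, $k$ is joined to $ks$ by an oriented edge labeled $s\in S$. Let $\chi$ be the character of $F$ with $\chi(a)=\alpha$, $\chi(b)=\beta$.

We regard $\ell^1(G)\subset C^*_r(G)$ as subalgebras of the group von Neumann algebra $L(G)$, with its canonical trace $\tau$ and norm $\|y\|_2=\tau(y^*y)^{1/2}$. The operators affiliated with $L(G)$ form a $*$-algebra in which every one-sided inverse is two-sided \cite[Chapter 8]{Luck}.

The following formulas can be found in \cite{FTP} for $\chi=1$. The general case follows by applying the trace-preserving automorphism $k\mapsto\chi(k)k$ of $L(F)$. Define polynomials $\varphi_t(n)$ in $t$ by
\[
\varphi_t(0)=1,\quad \varphi_t(1)=t/4,\quad
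t\varphi_t(n)=\varphi_t(n-1)+3\varphi_t(n+1).
\]
Then $k\mapsto\varphi_t(|k|)$ is an eigenfunction of the adjacency operator of the tree, with eigenvalue $t$, and
\begin{equation}\label{eq:spheres}
|S_n|\,\varphi_A(n)=\sum_{k\in S_n}\chi(k)k.
\end{equation}
For $0<|\xi|<1/\sqrt3$ we have, uniformly in $t\in[-2\sqrt3,2\sqrt3]$,
\begin{equation}\label{eq:resolvent}
\frac1{\xi^{-1}+3\xi-t}=\frac{\xi}{1-\xi^2}\sum_{n\ge0}|S_n|\varphi_t(n)\xi^n.
\end{equation}
Write $\lambda\in(-2\sqrt3,2\sqrt3)$ as $2\sqrt3\cos\vartheta_\lambda$ with $0<\vartheta_\lambda<\pi$, and put $\xi_\pm=e^{\pm i\vartheta_\lambda}/\sqrt3$. There is a constant $\gamma$ such that
\begin{equation}\label{eq:phi}
\varphi_\lambda(n)=\gamma\xi_+^n+\bar\gamma\xi_-^n=O(3^{-n/2}),
\end{equation}
and the Poisson formula reads
\begin{equation}\label{eq:poisson}
\frac1{|S_d|}\sum_{v\in S_d}\xi_\pm^{\,|l^{-1}v|-d}=\varphi_\lambda(|l|)\qquad(l\in F,\ d>|l|).
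\end{equation}
The distribution of $A$ with respect to $\tau$ is
\[
d\nu(t)=\frac{2\sqrt{12-t^2}}{\pi(16-t^2)}\,dt,\qquad |t|\le2\sqrt3.
\]
If $p^\lambda_\eps$ is the spectral projection of $A$ for $[\lambda-\eps,\lambda+\eps]$, then
\[
\tau(kp_\eps^\lambda)=\overline{\chi(k)}\int_{\lambda-\eps}^{\lambda+\eps}\varphi_t(|k|)\,d\nu(t)\qquad(k\in F).
\]
Hence, as $\eps\to0$, the ratio $\tau(p_\eps^\lambda)/\eps$ has a positive limit, and the states $\tau(\,\cdot\,p_\eps^\lambda)/\tau(p^\lambda_\eps)$ converge pointwise on $C^*_r(G)$ to the state
\begin{equation}\label{eq:omega}
\omega_\lambda(x)=\begin{cases}\overline{\chi(x)}\,\varphi_\lambda(|x|),&x\in F,\\0,&x\in G\setminus F.\end{cases}
\end{equation}

We also need two standard properties of the non-backtracking walk (compare \cite{OW}). If $O$ is a finite transitive right $F$-set, let $\sigma:O\to\{\pm1\}$ be a function with $\sigma(os)=-\sigma(o)$ for all $o\in O$ and $s\in S$. If there is no such function, put $\sigma=0$.

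\begin{lemma}\label{lem:walk}
\textup{(a)} Fix $o_1,o_2\in O$ and nonempty reduced words $v,v'$. The proportion of $k\in S_n$ which begin with $v$, end with $v'$, and satisfy $o_1k=o_2$ is
\[
\frac{1+(-1)^n\sigma(o_1)\sigma(o_2)}{|O|\,|S_{|v|}|\,|S_{|v'|}|}+o(1).
\]
\textup{(b)} If $K\le F$ has infinite index, then $|K\cap S_n|/|S_n|\to0$.
\end{lemma}

\begin{proof}
(a) Reading a uniformly chosen reduced word defines a Markov chain on $O\times S$, which moves from $(o,s)$ to each $(os',s')$ with $s'\ne s^{-1}$ with probability $1/3$. Its matrix is doubly stochastic, so it is a contraction on $\ell^2(O\times S)$. Let $u$ be an eigenvector with eigenvalue $c$ of modulus one. Equality in the Cauchy--Schwarz inequality gives $u(os',s')=c\,u(o,s)$ whenever $s'\ne s^{-1}$. Any two letters have a common successor, so $u$ depends only on $o$, and $u(os)=c\,u(o)$ for all $s\in S$. Thus either $c=1$ and $u$ is constant, or $c=-1$ and $u$ is a multiple of $\sigma$.

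These eigenspaces reduce the contraction, and its powers tend to zero on their orthogonal complement. The probability of passing from $(o,s)$ to $(o',s')$ in $j$ steps is therefore
\[
\frac{1+(-1)^j\sigma(o)\sigma(o')}{4|O|}+o(1).
\]
Apply this to the steps between $v$ and $v'$.

(b) By \eqref{eq:spheres} with $\chi=1$, the ratio is $\int_{-4}^4\varphi_t(n)\,d\nu_K(t)$, where $\nu_K$ is the spectral measure of $\sum_{s\in S}s$ on $\ell^2(F/K)$ at the trivial coset. An eigenvector for $\pm4$ would have constant modulus, so $\nu_K$ has no mass at $\pm4$. For $|t|<4$, both roots of $3\xi^2-t\xi+1$ have modulus less than $1$, and one has modulus at most $1/\sqrt3$. Hence $\varphi_t(n)\to0$ boundedly on $(-4,4)$.
\end{proof}

\subsection{Division on the tree}
For a Banach space $\mathcal Y$, we regard $\ell^1(F;\mathcal Y)$ as a right $\ell^1(F)$-module under convolution.

\begin{lemma}\label{lem:division}
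Let $\lambda\in(-2\sqrt3,2\sqrt3)$. The map $T:u\mapsto u(A-\lambda)$ is injective on $\ell^1(F;\mathcal Y)$, and its range contains every $u$ such that
\begin{equation}\label{eq:orth}
\sum_{k\in F}\omega_\lambda(l^{-1}k)\,u(k)=0\qquad\text{for all }l\in F.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying pointwise by $\bar\chi$, we may assume that $\chi=1$. Fix an end of the Cayley tree, so that each vertex has one parent and three children. Let $Uu(k)$ be the value of $u$ at the parent of $k$, and $Du(k)$ the sum of its values at the children of $k$. Then $T=U+D-\lambda$, $DU=3$, and $\|D\|\le1$. Consequently
\[
DT=D^2-\lambda D+3=(D-\sqrt3e^{i\vartheta_\lambda})(D-\sqrt3e^{-i\vartheta_\lambda})
\]
is invertible, and $T$ is injective.

Suppose $u$ satisfies \eqref{eq:orth}, and put $w=u-T(DT)^{-1}Du$. Then $Dw=0$. Also $w$ satisfies \eqref{eq:orth}, since $k\mapsto\varphi_\lambda(|l^{-1}k|)$ is a bounded eigenfunction of the adjacency operator. If $l,l'$ are distinct vertices with the same parent, the function
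\[
k\mapsto\varphi_\lambda(|l^{-1}k|)-\varphi_\lambda(|l'^{-1}k|)
\]
is supported on $l$, $l'$ and their descendants, and is constant on the set of children of any one of these vertices. Pairing it with $w$ and using $Dw=0$, we get
\[
(1-\varphi_\lambda(2))\,(w(l)-w(l'))=0.
\]
Since $\varphi_\lambda(2)=(\lambda^2-4)/12\neq1$, the function $w$ is constant on each set of children. Now $Dw=0$ gives $w=0$.
\end{proof}

\subsection{Isomorphisms between subgroups of $F$}
Each element of $G$ conjugates some subgroup of $F$ onto another. The next lemma says that such a map destroys all correlation with $\omega_\lambda$, unless it is inner and defined on a subgroup of finite index. It is related to the theorems of Bader and Muchnik \cite{BM} and Garncarek \cite{Garncarek} that a boundary representation determines the marked length spectrum up to scale. We give a direct counting argument of Littlewood--Offord type, which also accounts for the character.

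\begin{lemma}\label{lem:rigid}
Let $\alpha,\beta$ be independent and $\lambda\in(-2\sqrt3,2\sqrt3)$. Let $K\le F$ and let $\theta:K\to F$ be an injective homomorphism. If $K$ has finite index, assume that $\theta$ is not the restriction of an inner automorphism of $F$. Put $\psi(k)=\chi(k)\overline{\chi(\theta k)}$ and
\[
b_n=3^{-n/2}\sum_{k\in K\cap S_n}\psi(k)\,\varphi_\lambda(|\theta k|).
\]
Then $\sum_{n\le N}|b_n|=o(N)$.
\end{lemma}

\begin{proof}
For $X\subset F$ put $m(X)=\sum_{k\in X}3^{-|k|}$. The ball $B_N$ maximizes $m$ among sets of at most its cardinality, so
\begin{equation}\label{eq:mass}
m(\theta(K\cap B_N))\le m(B_N)=O(N).
\end{equation}
By \eqref{eq:phi} and the Cauchy--Schwarz inequality, for finite $X\subset K$,
\begin{equation}\label{eq:CS}
\sum_{k\in X}3^{-|k|/2}\,|\varphi_\lambda(|\theta k|)|\le C\,m(X)^{1/2}m(\theta X)^{1/2}.
\end{equation}
If $K$ has infinite index, then $m(K\cap B_N)=o(N)$ by Lemma~\ref{lem:walk}(b), and we are done. If $K$ has finite index, then $|\theta k|\le C|k|$. If in addition $\theta K$ has infinite index, the same lemma gives $m(\theta(K\cap B_N))=o(N)$, and again we are done. So assume that both indices are finite.

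{\em Step 1: a change of length or of phase.} Let $\ell(x)$ be the cyclically reduced length of $x$. We claim that there are noncommuting $x,y\in K$ for which the numbers
\[
\delta=\ell(y)\ell(\theta x)-\ell(x)\ell(\theta y),\qquad
\rho=\psi(x)^{\ell(y)}\psi(y)^{-\ell(x)}
\]
satisfy $(\delta,\rho)\ne(0,1)$.

Suppose not. Given two nontrivial elements of $K$, there is a third which commutes with neither. Hence $\ell(\theta x)/\ell(x)$ is constant on $K\setminus\{1\}$. Comparing the pairs $(x,y)$ and $(x,y^{-1})$ shows that $\psi(x)$ is a root of unity. By independence, $x$ and $\theta x$ have the same image in the abelianization $\mathbb Z^2$ of $F$.

An element with the same image in $\mathbb Z^2$ as $s^n$, where $s\in S$ and $n\geq 1$, has $\ell\ge n$, with equality only if it is conjugate to $s^n$. Both $K$ and $\theta K$ contain a positive power of $a$, so the constant ratio is both at least $1$ and at most $1$. Thus the actions of $K$ on the Cayley tree by inclusion and through $\theta$ have the same translation lengths. Both are minimal and fix no end. By the theorem of Culler and Morgan \cite[Theorem 3.7]{CM}, two such actions are intertwined by a surjective isometry $\iota$. It preserves the vertices, since these are the branch points.

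The oriented edge from $k$ to $ks$ lies on the oriented axis of $ks^nk^{-1}$, which belongs to $K$ for some $n\ge1$. We have shown that $\theta(ks^nk^{-1})$ is conjugate to $s^n$, so all edges of its oriented axis are labeled $s$. Therefore $\iota$ preserves labels, and is left multiplication by some $k_0\in F$. This gives $\theta k=k_0kk_0^{-1}$, contrary to hypothesis.

{\em Step 2: two interchangeable words.} The map $\theta$ extends to a quasi-isometry of the tree. Stability of quasi-geodesics gives bounded cancellation, as in \cite{Cooper}: there is an integer $c$ such that, if $u,v\in K$ and $uv$ is reduced as written, at most $c$ letters of each factor cancel in $\theta(u)\theta(v)$.

Take $x,y$ from Step 1. Since they do not commute, for all large $i,j$ the length $|x^iy^j|$ is $i\ell(x)+j\ell(y)$ plus a constant, and any fixed number of initial and final letters of $x^iy^j$ is independent of $i,j$. The same holds for $\theta x,\theta y$. For large $i,j$, the reduced words
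\[
w=x^iy^j,\qquad w'=x^{i+\ell(y)}y^{j-\ell(x)}
\]
therefore have the same length $L$ and the same first and last letters. Their images $\theta w,\theta w'$ have length greater than $2c+2$ and share their first and last $c+1$ letters. Moreover $|\theta w'|-|\theta w|=\delta$ and $\psi(w')=\rho\psi(w)$. Consequently, if $u,v\in K$ and $uwv$ is reduced as written, then so is $uw'v$, and
\begin{equation}\label{eq:swap}
|\theta(uw'v)|=|\theta(uwv)|+\delta,\qquad \psi(uw'v)=\rho\,\psi(uwv).
\end{equation}

{\em Step 3: counting.} Cut a reduced word into consecutive blocks of length $L$, starting from the left and ignoring any remainder. Call a block {\em active} if it equals $w$ or $w'$ and the word preceding it lies in $K$. Interchanging $w$ and $w'$ in an active block changes neither the set of active blocks nor membership in $K$. Thus $K\cap S_n$ is partitioned into cubes: a word with $d$ active blocks lies in a cube of $2^d$ words.

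For fixed $d_0$, the proportion of words in $S_n$ with fewer than $d_0$ active blocks tends to zero. To see this, apply Lemma~\ref{lem:walk}(a) with $O=K\backslash F$ and $v'=w$, noting that $L$ is even if $\sigma\ne0$. We obtain a multiple $M$ of $L$ and $c'>0$ with the following property. Given any first $jM$ letters, where $j\geq1$, the probability that the first $(j+1)M$ letters form an element of $K$ ending in $w$ is at least $c'$. Each such event supplies an active block. By \eqref{eq:mass} and \eqref{eq:CS}, the words with fewer than $d_0$ active blocks therefore contribute $o(N)$ to $\sum_{n\le N}|b_n|$.

Define $\kappa<1$ by
\[
\kappa=\frac{|1+\rho|}2\quad\text{if }\delta=0,\qquad
\kappa=\frac{1+3^{-\delta/2}}{\sqrt{2(1+3^{-\delta})}}\quad\text{if }\delta\ne0,
\]
and let $X\subset K\cap S_n$ be a cube of dimension $d\ge d_0$. If $\delta=0$, then \eqref{eq:swap} shows that $|\theta k|$ is constant on $X$ and $|\sum_{k\in X}\psi(k)|=\kappa^d|X|$. If $\delta\ne0$, it shows that
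\[
\sum_{k\in X}3^{-(n+|\theta k|)/2}=\kappa^d\,m(X)^{1/2}m(\theta X)^{1/2}.
\]
In either case the contribution of $X$ to $b_n$ has modulus at most $C\kappa^{d_0}m(X)^{1/2}m(\theta X)^{1/2}$. Summing over cubes, and using the Cauchy--Schwarz inequality and \eqref{eq:mass}, we get
\[
\sum_{n\le N}|b_n|\le C\kappa^{d_0}N+o(N),
\]
with $C$ independent of $d_0$. Since $d_0$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Compression to spectral subspaces}
Let $Z$ be the {\em virtual centralizer} of $F$, the set of $z\in G$ which commute with some finite-index subgroup of $F$. It is a subgroup normalized by $F$, and $Z\cap F=\{1\}$. Thus $\Lambda=ZF$ is a group whose elements are uniquely of the form $zk$. Each $z\in Z$ has a finite orbit under conjugation by $F$; let $E(z)\in\ell^1(Z)$ be the average of the elements of this orbit. Define a linear contraction $\Phi_\lambda:\ell^1(G)\to\ell^1(Z)$ by
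\[
\Phi_\lambda(zk)=\omega_\lambda(k)E(z)\quad(z\in Z,\ k\in F),\qquad
\Phi_\lambda(x)=0\quad(x\notin\Lambda).
\]
It preserves adjoints, and its values commute with $L(F)$. If $G=F$, then $Z$ is trivial and $\Phi_\lambda=\omega_\lambda$.

From now on we assume the hypotheses of either part of Theorem~\ref{thm:main}. In the next proof we detect eigenvectors by limits of resolvents, as in the irreducibility arguments of Fig\`a-Talamanca and Steger \cite{FTS}.

\begin{prop}\label{prop:compress}
For $\lambda,\mu\in\Sigma$ and $y\in\ell^1(G)$,
\[
\|p^\mu_\eps\,(y-\Phi_\lambda(y))\,p^\lambda_\eps\|_2=o(\sqrt\eps)\qquad(\eps\to0).
\]
\end{prop}

\begin{proof}
The left side is at most $C\|y\|_1\sqrt\eps$, so it suffices to treat $y=x\in G$. Put $q=x-\Phi_\lambda(x)$, and let $\nu_q$ be the positive measure on $[-2\sqrt3,2\sqrt3]$ with $\int u\,d\nu_q=\omega_\lambda(q^*u(A)q)$ for continuous $u$. If $u\ge0$ and $u=1$ near $\mu$, then $p^\mu_\eps\le u(A)$ for small $\eps$, so
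\[
\limsup_{\eps\to0}\frac{\|p^\mu_\eps qp^\lambda_\eps\|_2^2}{\tau(p^\lambda_\eps)}\le\int u\,d\nu_q.
\]
It is therefore enough to prove that $\nu_q(\{\mu\})=0$. Put
\[
b_n=3^{-n/2}\sum_{k\in S_n}\chi(k)\,\omega_\lambda(q^*kq).
\]
If $\xi=re^{i\vartheta_\mu}/\sqrt3$ and $r\uparrow1$, then $\zeta=\xi^{-1}+3\xi$ tends to $\mu$ nontangentially, with $|\zeta-\mu|=O(1-r)$. Dominated convergence, \eqref{eq:spheres} and \eqref{eq:resolvent} give
\[
\nu_q(\{\mu\})=\lim_{r\uparrow1}\int\frac{\zeta-\mu}{\zeta-t}\,d\nu_q(t)
\le C\limsup_{r\uparrow1}\,(1-r)\Big|\sum_{n\ge0}r^ne^{in\vartheta_\mu}b_n\Big|.
\]
So we need only show that the Ces\`aro means of $e^{in\vartheta_\mu}b_n$ tend to zero.

Suppose first that $x\notin\Lambda$, which can happen only in part (i). Then $q=x$, and $b_n$ is the sequence of Lemma~\ref{lem:rigid} for $K=F\cap xFx^{-1}$ and $\theta k=x^{-1}kx$. If $K$ had finite index and $\theta k=k_0kk_0^{-1}$ with $k_0\in F$, then $xk_0$ would centralize $K$, and $x$ would lie in $\Lambda$. Thus the lemma applies and settles this case.

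Now let $x=zk_0\in\Lambda$, and let $O$ be the orbit of $z$ under the right action $z\cdot k=k^{-1}zk$. By the definition of $\Phi_\lambda$, we can write $q$ as a finite sum
\begin{equation}\label{eq:q}
q=\sum_ic_iz_ik_i,\qquad z_i\in O,\quad k_i\in F,\quad \sum_ic_i\omega_\lambda(k_i)=0.
\end{equation}
For $k\in F$, the element $(z_ik_i)^{-1}k(z_jk_j)$ lies in $F$ exactly when $z_i\cdot k=z_j$, and it then equals $k_i^{-1}kk_j$. Hence
\[
b_n=3^{-n/2}\sum_{i,j}\bar c_ic_j\,\chi(k_i)\overline{\chi(k_j)}
\sum_{\substack{k\in S_n\\ z_i\cdot k=z_j}}\varphi_\lambda(|k_i^{-1}kk_j|).
\]
Fix $d>\max|k_i|$. If $n>2d$, and $k\in S_n$ begins with $v\in S_d$ and ends with $v'\in S_d$, then
\[
|k_i^{-1}kk_j|=n+(|k_i^{-1}v|-d)+(|v'k_j|-d).
\]
Insert this in \eqref{eq:phi}, count the words with given $v,v'$ by Lemma~\ref{lem:walk}(a), and sum over $v,v'$ using \eqref{eq:poisson}. The result is
\[
b_n=\frac{4\cdot3^{n/2}\varphi_\lambda(n)}{3|O|}
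\bigg(\Big|\sum_ic_i\omega_\lambda(k_i)\Big|^2
+(-1)^n\Big|\sum_ic_i\omega_\lambda(k_i)\sigma(z_i)\Big|^2\bigg)+o(1).
\]
The first sum vanishes by \eqref{eq:q}. In part (ii) the set $O$ is a point, so $\sigma=0$ and $b_n\to0$. In part (i), $e^{in\vartheta_\mu}b_n$ is, up to $o(1)$, a linear combination of the sequences $(-1)^ne^{in(\vartheta_\mu\pm\vartheta_\lambda)}$. Their Ces\`aro means tend to zero, because $\vartheta_\lambda,\vartheta_\mu\in(0,\pi/2)$.
\end{proof}

\begin{prop}\label{prop:product}
For each $\lambda\in\Sigma$ we have $\Phi_\lambda(h^*h)\,\Phi_\lambda(gg^*)=0$.
\end{prop}

\begin{proof}
Write $H=h^*h$, $\Gamma=gg^*$, $H_0=\Phi_\lambda(H)$ and $\Gamma_0=\Phi_\lambda(\Gamma)$. Since $\nu$ has no atoms, $f$ is invertible in the algebra of affiliated operators. Hence $g$ and $h$ are invertible there as well, and
\begin{equation}\label{eq:key}
Hf^{-1}\Gamma=h^*g^*=f.
\end{equation}
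Fix $0<\eta<1/2$, and for small $\eps$ consider the projections
\[
e=p^\lambda_\eps-p^\lambda_{\eps/2},\qquad
r=\sum_{\mu\in\Sigma}p^\mu_{\eta\eps},\qquad
R=\sum_{\mu\in\Sigma}p^\mu_{\eps/\eta}.
\]
Note that $e\le R-r$. Below, $c$ and $C$ are positive constants independent of $\eps$ and $\eta$, and $o(\cdot)$ refers to $\eps\to0$ with $\eta$ fixed.

On the spectrum of $A$, the quantity $\prod_{\mu\in\Sigma}|t-\mu|$ is comparable to the distance from $t$ to $\Sigma$. Thus $Y=\eps f^{-1}(R-r)$ satisfies
\[
\|Y\|\le C/\eta,\qquad \|Ye\|\le C,\qquad \|Ye\|_2\ge c\sqrt\eps,
\]
and also $\|\eps f^{-1}(1-R)\|\le C\eta$. Multiplying \eqref{eq:key} by $\eps$ and compressing to $e$ gives
\begin{equation}\label{eq:split}
eHY\Gamma e+eH\eps f^{-1}(1-R)\Gamma e+eH\eps f^{-1}r\Gamma e=\eps fe.
\end{equation}
By Proposition~\ref{prop:compress} at the scale $\eps/\eta$, both $R(\Gamma-\Gamma_0)e$ and $e(H-H_0)R$ have $2$-norm $o(\sqrt\eps)$. Since $Y=RYR$, and $H_0,\Gamma_0$ commute with $L(F)$, the first term of \eqref{eq:split} differs from
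\[
B=H_0\Gamma_0Ye
\]
by $o(\sqrt\eps)$ in $2$-norm. The second term has $2$-norm at most $C\eta\sqrt\eps$, and the right side has $2$-norm $o(\sqrt\eps)$.

To remove the third term, let $p$ be the projection onto the orthogonal complement of $\ker(r\Gamma e)$. Polar decomposition gives $\tau(p)\le\tau(r)\le C\eta\eps$. Multiplying \eqref{eq:split} on the right by $1-p$, we find
\[
\|B(1-p)\|_2\le C\eta\sqrt\eps+o(\sqrt\eps),
\]
while $\|Bp\|_2\le\|B\|\tau(p)^{1/2}\le C\sqrt{\eta\eps}$.

On the other hand, $H_0\Gamma_0$ is supported on $Z$, the operator $Ye$ lies in $L(F)$, and the cosets $zF$ for $z\in Z$ are disjoint. Hence
\[
\|B\|_2=\|H_0\Gamma_0\|_2\,\|Ye\|_2\ge c\,\|H_0\Gamma_0\|_2\sqrt\eps.
\]
Dividing by $\sqrt\eps$ and letting $\eps\to0$ gives $\|H_0\Gamma_0\|_2\le C\sqrt\eta$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (ii), where $f=A-\lambda$. Proposition~\ref{prop:product} says that $\omega_\lambda(h^*h)\omega_\lambda(gg^*)=0$. Since also $f=h^*g^*$, we may assume that $\omega_\lambda(h^*h)=0$. The Cauchy--Schwarz inequality gives $\omega_\lambda(l^{-1}h)=0$ for all $l\in F$. By Lemma~\ref{lem:division}, $h=yf$ for some $y\in\ell^1(F)$. Then $(1-gy)f=0$, so $gy=1$ by the same lemma. One-sided inverses in $L(F)$ are two-sided, so $yg=1$ as well.

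For (i), suppose that $\pi(g)=\pi(h)=0$. Then $\pi(f)=0$, so some $\lambda\in\Sigma$ is an eigenvalue of $\pi(A)$. Write $f=f_1(A-\lambda)$, where $f_1=\prod_{\mu\in\Sigma\setminus\{\lambda\}}(A-\mu)$, and note that $\pi(f_1)\ne0$. Let $H_0=\Phi_\lambda(h^*h)$ and $\Gamma_0=\Phi_\lambda(gg^*)$. We claim that, for every orthogonal projection $Q$ commuting with $\pi(F)$,
\begin{equation}\label{eq:claim}
\pi(H_0)Q=0\quad\Longrightarrow\quad\pi(f_1)Q=0.
\end{equation}

We prove this by repeating the division in a quotient module. The set
\[
J=\{y\in\ell^1(Z):\pi(y)Q=0\}
\]
is a closed left ideal of $\ell^1(Z)$, invariant under conjugation by $F$. Let $\mathcal N$ be the closed left ideal of $\ell^1(G)$ which it generates. Then $\pi(\mathcal N)Q=0$ and $\mathcal NF=\mathcal N$. Choose representatives $x_j$ for the left cosets of $\Lambda$ in $G$. Each $y\in\ell^1(G)$ has a unique expansion
\[
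y=\sum_j\sum_{k\in F}x_j\,y_{j,k}\,k,\qquad y_{j,k}\in\ell^1(Z).
\]
The sets $x_jZk=x_jkZ$ are the left cosets of $Z$, and so $y\in\mathcal N$ if and only if all $y_{j,k}$ belong to $J$. As a right $\ell^1(F)$-module, $\ell^1(G)/\mathcal N$ is therefore $\ell^1(F;\mathcal Y)$, where $\mathcal Y$ is the $\ell^1$-sum over $j$ of copies of $\ell^1(Z)/J$.

Since $\omega_\lambda$ is a state, there are unit vectors $v_k$ in a Hilbert space with $\langle v_k,v_l\rangle=\omega_\lambda(l^{-1}k)$ for $k,l\in F$. We have
\[
H_0=\sum_j\sum_{k,l\in F}\omega_\lambda(l^{-1}k)\,E(h_{j,l}^*h_{j,k}),
\]
where $E$ is extended linearly to $\ell^1(Z)$. The functional $\operatorname{Tr}(Q\pi(\cdot)Q)$ is invariant under conjugation by $F$, and hence under $E$. Using the Hilbert--Schmidt norm on matrices, we obtain
\[
0=\operatorname{Tr}(Q\pi(H_0)Q)=\sum_j\Big\|\sum_{k\in F}\pi(h_{j,k})Q\otimes v_k\Big\|^2.
\]
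Pairing with $v_l$ shows that $\sum_k\omega_\lambda(l^{-1}k)h_{j,k}\in J$ for all $j,l$. This is condition \eqref{eq:orth} for the image of $h$ in $\ell^1(F;\mathcal Y)$. By Lemma~\ref{lem:division}, there is $y\in\ell^1(G)$ with $h-y(A-\lambda)\in\mathcal N$. Multiplying on the left by $g$ gives $(f_1-gy)(A-\lambda)\in\mathcal N$, and the injectivity in Lemma~\ref{lem:division} yields $f_1-gy\in\mathcal N$. Thus $\pi(f_1)Q=\pi(g)\pi(y)Q=0$, which proves \eqref{eq:claim}. Applied to $f=h^*g^*$, the same argument proves \eqref{eq:claim} with $\Gamma_0$ in place of $H_0$.

Finally, let $Q$ be the projection onto $\ker\pi(H_0)$. It commutes with $\pi(F)$. By Proposition~\ref{prop:product}, the range of the self-adjoint matrix $\pi(\Gamma_0)$ lies in that of $Q$, so $\pi(\Gamma_0)(1-Q)=0$. The two versions of \eqref{eq:claim} give $\pi(f_1)Q=0$ and $\pi(f_1)(1-Q)=0$. This contradicts $\pi(f_1)\ne0$.
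\end{proof}

\end{document}
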